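\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\TB}{T_{\rm B}}
\newcommand{\dL}{d_{\rm L}}
\newcommand{\ER}{E_{\rm R}}
\newcommand{\PLZ}{P_{\rm LZ}}

\begin{document}
\title{An exact Landau--Zener formula for the Wannier--Stark system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Landau--Zener probability $\PLZ$ for the escape of atoms from a tilted
optical lattice is a two-level approximation. It fails in deep lattices and
under resonantly enhanced tunneling. We prove that it becomes exact when all
Wannier--Stark ladders are taken together: at every depth and force, their
Floquet multipliers obey $\prod_{j,k}(1-\lambda_j\lambda_k^*)=\PLZ$. This gives
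an exact expression for the resonant enhancement. We also bound the lifetimes in
any finite superposition of lattices, commensurate or not, by the variance of
the potential. The bound covers the fast and the frozen limit of phase noise on
a second lattice.

\medskip\noindent
\textbf{Keywords:} Quantum Tunneling -- Wannier--Stark Resonances -- Sum Rules
-- Bichromatic Lattices
\end{abstract}

\section{Introduction}

A particle in a tilted periodic potential performs Bloch oscillations and leaks
out of its band by Landau--Zener (LZ) tunneling~\cite{LZ,GKK,Holthaus}.
Ultracold atoms in optical lattices have made this decay measurable period by
period~\cite{Pisa}, and it now limits the momentum that can be transferred in
atom interferometers~\cite{Fitzek}. Tayebirad, Mannella and
Wimberger~\cite{TMW} showed numerically that the decay can be steered away from
the LZ prediction, in particular by resonantly enhanced tunneling (RET) and by a
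second, incommensurate lattice with a noisy phase. Later work treated other
kinds of noise~\cite{noise,Kraft} and described RET in shallow lattices by a
two-band model~\cite{Loerch}. In deep lattices the LZ formula can be wrong by
orders of magnitude, and the rates are computed numerically~\cite{GKK,Fitzek}.
The mathematical literature contains existence proofs for the resonances at
strong and weak force~\cite{exist}, weak-force asymptotics of their
widths~\cite{widths}, and a lower bound on the widths of the form
$e^{-C/F}$~\cite{AB}. One may ask whether any exact law ties the decay rates to
the lattice parameters, and how much room it leaves for control.

This paper gives such a law for noninteracting atoms, with no truncation of
bands and no small parameter. The LZ probability turns out to be the exact value
of a product over all pairs of Wannier--Stark ladders. The deviations at RET
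reported in~\cite{TMW} thus correspond to exchanges between the factors of a
fixed product. We then bound the lifetimes in general superpositions of
lattices. The exponent of the bound is set by the variance of the potential, the
quantity that was held fixed in~\cite{TMW}.

To our knowledge both results are new. Their closest relatives are the
Brundobler--Elser formula and its extension to minors in multistate LZ
theory~\cite{BE}, which suggested the product formula to us, the strong Szeg\H{o}
theorem~\cite{OPUC}, and the Parseval identity for the actions of an untilted
lattice~\cite{KP}. Trace formulas for Stark operators with localized potentials
are found in~\cite{Korotyaev}.

\section{Wannier--Stark resonances in optical lattices}
\label{sec:results}

We consider atoms of mass $M$ under a force $F>0$,
\begin{equation}
H=-\frac{\hbar^2}{2M}\frac{d^2}{dx^2}+Fx+W(x),\qquad
W(x)=\sum_m v_m e^{i\kappa_m x}.
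\label{H}
\end{equation}
The sum is finite and real, and the wave numbers $\kappa_m$ are real, distinct
and nonzero. Additive constants in the potential are dropped throughout. A
reference spacing $\dL$ defines the recoil energy $\ER=\pi^2\hbar^2/(2M\dL^2)$,
the scaled force $F_0=F\dL/\ER$ and the Bloch period $\TB=2\pi\hbar/(F\dL)$. With
the spatial average $\langle W^2\rangle=\sum_m|v_m|^2$ we set
\begin{equation}
A[W]=\frac{\pi^2\langle W^2\rangle}{4\ER F\dL}.
\label{A}
\end{equation}

The resonances $E_j=\varepsilon_j-i\hbar\Gamma_j/2$ are defined as
usual~\cite{HH}. They are the eigenvalues with $\Im E>-Fb$ of the operator
obtained from $H$ by $x\to x-ib$, where $b>0$ is arbitrary. Equivalently, they
are the zeros of the Jost function of section~\ref{sec:jost}, and we count them
with their order. $\Gamma_j$ is the decay rate of the population of the state.
The two theorems of this section are proved in section~\ref{sec:proofs}.

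\subsection{Single lattice}

\subsubsection{All ladders -- product formula}

For the lattice $V\sin^2(\pi x/\dL)$ of depth $V=V_0\ER$ we have
$\langle W^2\rangle=V^2/8$. Then $e^{-A[W]}$ is the familiar two-level
estimate~\cite{Holthaus,TMW,Loerch}
\begin{equation}
\PLZ=\exp\left(-\frac{\pi^2V_0^2}{32F_0}\right).
\end{equation}
The resonances form ladders $E_j+nF\dL$, $n\in\mathbb Z$. In one Bloch period the
states of ladder $j$ are multiplied by
\begin{equation}
\lambda_j=e^{-iE_j\TB/\hbar},\qquad |\lambda_j|^2=e^{-\Gamma_j\TB}<1 .
\end{equation}

\begin{theorem}
\label{thm:product}
For the sinusoidal lattice with any $V_0>0$ and $F_0>0$, the sum
$\sum_j|\lambda_j|$ over all ladders is finite, and
\begin{equation}
\prod_{j,k}\left(1-\lambda_j\lambda_k^*\right)=\PLZ .
\label{product}
\end{equation}
Equivalently,
$\sum_{n\ge1}n^{-1}\bigl|\sum_j\lambda_j^n\bigr|^2=\pi^2V_0^2/(32F_0)$.
\end{theorem}

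If only the ground ladder is kept, Eq.~\eqref{product} reduces to the LZ
prediction $1-e^{-\Gamma_1\TB}=\PLZ$ for the loss per period. A trace of the full
identity is visible in the two-band model of~\cite{Loerch}. Its one-period
matrix has trace $s_{12}(1+s_{23}e^{i\varphi})$ and determinant
$s_{23}e^{i\varphi}$, where $s_{12},s_{23}$ are the survival amplitudes at the
first two gaps. The product over its eigenvalues is $(1-s_{12}^2)(1-s_{23}^2)^2$,
which does not depend on the phase $\varphi$ responsible for RET.

\subsubsection{One ladder -- resonantly enhanced tunneling}

We label any chosen ladder by $1$ and solve Eq.~\eqref{product} for its diagonal
factor. With $q_k=e^{-(\Gamma_1+\Gamma_k)\TB/2}$ this gives
\begin{equation}
1-e^{-\Gamma_1\TB}=\PLZ\,e^{A'}\prod_{k\ne1}
\left[1-2q_k\cos\frac{2\pi(\varepsilon_k-\varepsilon_1)}{F\dL}+q_k^2\right]^{-1},
\qquad
A'=\sum_{n\ge1}\frac1n\Bigl|\sum_{k\ne1}\lambda_k^n\Bigr|^2 .
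\label{RET}
\end{equation}
Three consequences are worth listing:
\begin{itemize}
\item Every other ladder contributes a Fabry--P\'erot factor. At fixed $q_k$ it
peaks at the RET condition $\varepsilon_k-\varepsilon_1=nF\dL$, with height
$(1-q_k)^{-2}$. Midway between the peaks it drops to $(1+q_k)^{-2}$.
\item The error of the LZ formula is controlled by
$\sigma=\sum_{k\ne1}|\lambda_k|$. For $\sigma<1$,
\begin{equation}
e^{-2\sigma}\le\frac{1-e^{-\Gamma_1\TB}}{\PLZ}\le
\frac{1}{(1-\sigma)^2(1-\sigma^2)} .
\end{equation}
This follows from $0\le A'\le-\ln(1-\sigma^2)$, $\prod(1+q_k)\le e^\sigma$ and
$\prod(1-q_k)\ge1-\sigma$.
\item A numerically computed spectrum can be tested against
Eq.~\eqref{product} without any fit parameter.
\end{itemize}

\subsection{Impact of further lattices (fast and frozen noise)}

Incommensurate lattices have no ladders, but the identity behind
Theorem~\ref{thm:product} survives and limits the lifetimes. Let
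$\ell=(\hbar^2/2MF)^{1/3}$, $\ln_+=\max(\ln,0)$ and
\begin{equation}
\Lambda=2+\sum_m\left(\frac{|v_m|}{F\ell}+|\kappa_m|\ell
+\frac1{|\kappa_m|\ell}\right).
\end{equation}

\begin{theorem}
\label{thm:bound}
There is an absolute constant $c$ such that, with
$\Gamma_*=\Lambda^{-c}F\ell/\hbar$, the resonances of every
Hamiltonian~\eqref{H} satisfy
\begin{equation}
\limsup_{N\to\infty}\frac1N\sum_{0\le\varepsilon_j\le NF\dL}
\ln_+\frac{\Gamma_*}{\Gamma_j}\;\le\;A[W].
\label{bound}
\end{equation}
\end{theorem}

The scale $\Gamma_*$ depends only algebraically on the parameters. For a single
sinusoidal lattice the left side of Eq.~\eqref{bound} is a sum over ladders, so
that every ladder obeys
\begin{equation}
\Gamma_j\ge\Gamma_*\PLZ .
\end{equation}
No choice of depth and force can therefore push the decay rate below the LZ
value by more than an algebraic factor.

The noisy potential of~\cite{TMW} is
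\begin{equation}
\alpha V\left[\sin^2(\pi x/\dL)+\sin^2\bigl(\pi x/\dL'+\phi(t)\bigr)\right],
\qquad \dL'=\dL(\sqrt5-1)/2,
\end{equation}
where $\phi$ is Gaussian with correlation time $\tau$ and variance $D/\tau$. It
reduces to a static potential in two limits, taken at fixed variance. For
$\tau\to0$ the second amplitude is multiplied by $\beta=e^{-2D/\tau}$, and the
normalization chosen in~\cite{TMW} amounts to $\alpha^2(1+\beta^2)=1$. For
$\tau\to\infty$ the phase is frozen. Inserting the two variances in
Eq.~\eqref{A} gives
\begin{equation}
e^{-A[W]}=\PLZ^{\,\chi},\qquad
\chi=\begin{cases}1&\text{fast noise},\\[2pt]
2/(1+\beta^2)&\text{frozen noise, any }\phi,\end{cases}
\end{equation}
where $\PLZ$ belongs to the reference lattice of depth $V$.

By Theorem~\ref{thm:bound}, for any $s>0$ at most $\chi/s$ resonances per lattice
site have $\Gamma_j\le\Gamma_*\PLZ^{\,s}$. Moreover, any family with one resonance
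per site, the number of states in a band, has a geometric mean decay rate of at
least $\Gamma_*\PLZ^{\,\chi}$. In this sense the fast limit cannot raise the
tunneling exponent of a band above the LZ exponent of the reference lattice, and
the frozen limit can at most double it.

\section{Derivation of the results}
\label{sec:proofs}

We measure length in units of $\ell$, energy in units of $F\ell$ and time in
units of $\hbar/F\ell$. With $L=\dL/\ell$,
\[
H=-\partial_x^2+x+W,\qquad \TB=2\pi/L,\qquad A[W]=L\langle W^2\rangle/4 .
\]
The letter $C$ denotes positive constants, changing from line to line, that are
bounded by an absolute power of $\Lambda$. We write $[a,b]=ab'-a'b$ for the
Wronskian.

\subsection{Scattering states -- Jost function}
\label{sec:jost}

We use the Liouville--Green construction~\cite{Olver}. Put
\[
Q=E-x-W(x),\quad k=(E-x)^{1/2},\quad \xi=\tfrac23k^3+\tfrac\pi4,\quad
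\zeta=\xi-\int_{-\infty}^x(Q^{1/2}-k)\,dy,
\]
and
$R=Q^{-1/4}(Q^{-1/4})''=\frac5{16}Q'^2Q^{-5/2}-\frac14Q''Q^{-3/2}$. Since $W$ has
a bounded primitive on horizontal lines, an integration by parts gives
$\zeta-\xi=O(|x|^{-1/2})$ as $\Re x\to-\infty$. Also $R=O(|x|^{-3/2})$. The
function $u=Q^{-1/4}e^{i\zeta}w$ solves $Hu=Eu$ if
\begin{equation}
w(x)=1+\frac1{2i}\int_{-\infty}^x
\left[1-e^{2i(\zeta(y)-\zeta(x))}\right]R(y)w(y)\,dy .
\label{volterra}
\end{equation}
We call a path admissible if $\Im(\zeta(y)-\zeta(x))\ge-1$ whenever $y$ precedes
$x$. On such a path, iteration of Eq.~\eqref{volterra} converges and yields
\begin{equation}
|w-1|,\ |Q^{-1/2}w'|\le\exp\Bigl(9\int_{-\infty}^x|R|\,|dy|\Bigr)-1 .
\label{wbound}
\end{equation}
Horizontal rays with $\Im(E-x)\ge0$ are admissible far enough to the left,
because $\xi'=-k$ and $\Im k\ge0$. The iteration converges locally uniformly in
all parameters. It therefore defines a single outgoing solution $u$, entire in
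$x$, $E$ and the $v_m$, with
\begin{equation}
u\sim k^{-1/2}e^{i\xi},\qquad u'\sim-iku
\label{uasym}
\end{equation}
on all these rays. The same construction at the right end gives an entire
solution $\psi$ with $\psi\sim\Ai(x-E)$ and $\psi'\sim\Ai'(x-E)$ as
$\Re x\to+\infty$. The relative errors vanish locally uniformly in $E$ and $v_m$.
By Cauchy's estimate, so do their derivatives in these parameters.

The Jost function is the entire function $f(E)=\sqrt\pi\,[\psi,u]$. On a line
$\Im x=-b$ with $\Im E>-b$, the solutions that are square integrable at the left
and right ends are the multiples of $u$ and $\psi$. The resonances are thus the
zeros of $f$. We need three properties.

(i) \emph{Covariance.} For real $a$,
$\psi(x+a,E+a;W)=\psi(x,E;W(\cdot+a))$, and likewise for $u$. Hence
$f(E+a;W)=f(E;W(\cdot+a))$.

(ii) \emph{No zeros for $\Im E\ge0$.} For $\Im E>0$ this follows from
self-adjointness. For real $E$, the solution $\psi$ is real and $[u^*,u]=-2i$, so
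\begin{equation}
\psi=\pi^{-1/2}\Im(f^*u),
\label{psiu}
\end{equation}
and $f\neq0$. The diagonal Green function and the local density of states are
\begin{equation}
G(x,x;E)=\sqrt\pi\,\psi u/f,\qquad \rho(x,E)=\pi^{-1}\Im G=\psi^2/|f|^2 .
\label{green}
\end{equation}

(iii) \emph{$|f-1|\le C(\Im E)^{-1/2}$ for $\Im E\ge C$.} By (i) we may take
$E=i\eta$. For $\eta\ge C$, both $\sup|\zeta-\xi|$ and $\int|R|$ over the real
axis are at most $C\eta^{-1/2}$, so the whole axis is admissible. The claim
follows from Eq.~\eqref{wbound} on evaluating the Wronskian at $x\to+\infty$,
where $k^{-1/2}e^{i\xi}=(x-E)^{-1/4}\exp[\frac23(x-E)^{3/2}]$.

The closure $\Omega$ of the set of translates of $W$ is a torus. Averages over
$\Omega$, written $\langle\cdot\rangle$, equal averages over translations. By (ii)
and (iii), the branch of $\ln f$ that vanishes at $i\infty$ is a smooth function
on $\Omega$ for $\Im E\ge0$. By (i) and analyticity, its Fourier component of
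frequency $\nu$ under translations is proportional to $e^{i\nu E}$. By (iii) only
$\nu>0$ can occur. Thus
\begin{equation}
\ln f(E)=r+i\theta=\sum_{\nu>0}c_\nu e^{i\nu E},\qquad \Im E\ge0,
\label{fourier}
\end{equation}
with $r,\theta$ real. The coefficients decay rapidly on the dual lattice of
$\Omega$, so the series can be differentiated term by term.

\subsection{Scattering phase -- sum rule}

\begin{lemma}
\label{lem:sum}
$\displaystyle\sum_{\nu>0}\nu|c_\nu|^2=\frac\pi2\langle W^2\rangle$.
\end{lemma}

\begin{proof}
The main step is a local trace formula, regularized by a heat kernel in the
manner of~\cite{GHSZ}. With $\rho(E)=\rho(0,E)$ and $r'=dr/dE$, we claim that
\begin{equation}
J(t):=\int_{\mathbb R}e^{-tE}r'(E)\rho(E)\,dE=-\tfrac14W(0)+O(\sqrt t),
\qquad t\downarrow0,
\label{trace}
\end{equation}
uniformly on $\Omega$.

Let $h(E)=\psi(0,E)$. By (i), $h$ and $h'$ decay faster than exponentially as
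$E\to-\infty$, and $h=O(E^{-1/4})$ as $E\to+\infty$. There $h'$ grows at most
linearly, by (i) and variation of constants, since all solutions at energy zero
are bounded on $x\le0$, uniformly on $\Omega$. On the real axis $|f|$ is bounded
above and away from zero. From $\rho=h^2e^{-2r}$ we obtain
\begin{equation}
J(t)=\int e^{-tE}\rho\,\frac{h'}{h}\,dE-\frac t2K(t),\qquad
K(t)=\int e^{-tE}\rho\,dE .
\label{J}
\end{equation}

\emph{Step 1: the heat kernel.} Let $U(x)=x+W(x)$, and let $\omega_s$ be the
Brownian bridge on $[0,1]$ with variance $2s(1-s)$. The Feynman--Kac
formula~\cite{Simon} gives
\[
K(t)=(4\pi t)^{-1/2}\,\mathbb E\exp\Bigl(-t\int_0^1U(\sqrt t\,\omega_s)\,ds\Bigr).
\]
To justify it although $H$ is unbounded below, replace the term $x$ by
$\max(x,-n)$ and let $n\to\infty$. The Green functions converge because $H$ is in
the limit point case, so the spectral measures converge vaguely. Their Laplace
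transforms increase to the finite right-hand side for every $t>0$, which supplies
the uniform integrability. The expectation is a smooth function of $\sqrt t$, and
hence
\begin{equation}
K(t)=(4\pi)^{-1/2}\left(t^{-1/2}-W(0)\,t^{1/2}\right)+K_1(t),
\label{K}
\end{equation}
where $K_1$ is Lipschitz on $[0,1]$ and $K_1(0)=0$.

\emph{Step 2: the logarithmic derivative of $h$.} The zeros $e_1<e_2<\dots$ of $h$
are the eigenvalues of the Dirichlet operator $H_D$ on $(0,\infty)$. Take
$E<\min(0,e_1)$, and let $\varphi$ be the solution with $\varphi(0)=0$,
$\varphi'(0)=1$. The diagonal Green function of $H_D$ is $G_D=\varphi\psi/h$. We
integrate $[\varphi,\partial_E\psi]'=-\varphi\psi$ over $(0,X)$. At $0$ the
Wronskian is $-h'$. At $X$ it is
\[
-h\,\partial_E\psi/\psi+\varphi\psi\,\partial_E(\psi'/\psi)=-h\sqrt X+o(1),
\]
by the Airy asymptotics and $\varphi\psi=O(X^{-1/2})$. Therefore
\begin{equation}
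\frac{h'}h=\lim_{X\to\infty}\Bigl(\sqrt X-\int_0^XG_D(y,y;E)\,dy\Bigr).
\label{hlim}
\end{equation}

A bridge of duration $s$ based at $y>0$ reaches $0$ with probability
$e^{-y^2/s}$. For $s\le1$ the Feynman--Kac formula and the Cauchy--Schwarz
inequality thus give
\[
e^{-sH_D}(y,y)=(4\pi s)^{-1/2}e^{-sy}
\left[1-sW(y)+O\bigl(s^{3/2}+e^{-y^2/2s}\bigr)\right].
\]
After subtraction of the leading term, the integral over $0<y<X$ is bounded
uniformly in $X$ and $s\le1$. For the term with $W$ this uses its bounded
primitive. In particular
\[
B(s)=\sum_je^{-se_j}-(4\pi)^{-1/2}s^{-3/2}
\]
is bounded on $(0,1]$. We insert $G_D=\int_0^\infty e^{Es}e^{-sH_D}(y,y)\,ds$ in
Eq.~\eqref{hlim}. The leading term integrates to $\sqrt{X-E}-\sqrt{-E}$, and
dominated convergence gives $h'/h=\sqrt{-E}-\int_0^\infty e^{Es}B(s)\,ds$. Writing
$\sqrt{-E}=(4\pi)^{-1/2}\int_0^\infty(1-e^{Es})s^{-3/2}ds$ and splitting the
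integrals at $s=t$, we find
\begin{equation}
\frac{h'}h=\frac1{\sqrt{\pi t}}
+\int_0^t\left[\frac{1-e^{Es}}{\sqrt{4\pi}\,s^{3/2}}-e^{Es}B(s)\right]ds
+\sum_j\frac{e^{(E-e_j)t}}{E-e_j}.
\label{hsplit}
\end{equation}
Both sides are meromorphic, so this holds for all $E$.

\emph{Step 3: the trace formula.} We insert Eq.~\eqref{hsplit} in Eq.~\eqref{J}.
The function $G(0,0;z)$ has positive imaginary part for $\Im z>0$, is continuous
up to the real axis and vanishes at $i\infty$. Since $\int\rho/(1+|E|)<\infty$, it
equals $\int\rho(E)(E-z)^{-1}dE$. The last sum in Eq.~\eqref{hsplit} therefore
contributes
\[
\sum_je^{-te_j}\int\frac{\rho(E)}{E-e_j}\,dE=\sum_je^{-te_j}G(0,0;e_j)=0,
\]
because $G(0,0;E)$ contains the factor $h(E)$, see Eq.~\eqref{green}. Sum and
integral may be exchanged: by $h(e_j)=0$ and the bounds on $h$ and $h'$, the
integral of $\rho/|E-e_j|$ grows at most polynomially in $e_j$. What remains is
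\[
J(t)=\mathcal DK(t)-\int_0^tK(t-s)B(s)\,ds-\frac t2K(t),\qquad
\mathcal DK(t)=\frac{K(t)}{\sqrt{\pi t}}
+\int_0^t\frac{K(t)-K(t-s)}{\sqrt{4\pi}\,s^{3/2}}\,ds .
\]
The last two terms of $J$ are $O(\sqrt t)$. The operator $\mathcal D$ is the
derivative of order one half. Direct integration gives $\mathcal Dt^{-1/2}=0$,
$\mathcal Dt^{1/2}=\sqrt\pi/2$ and $\mathcal DK_1=O(\sqrt t)$. With Eq.~\eqref{K}
this proves Eq.~\eqref{trace}. All error bounds involve only suprema of $W$, its
derivatives and its primitive, so they are uniform on $\Omega$.

\emph{Step 4: variation of the depth.} Replace $W$ by $gW$ with $0\le g\le1$, and
put $I(g)=\sum\nu|c_\nu|^2$. Then $I(0)=0$, and Eq.~\eqref{fourier} gives
\[
I'(g)=-4\langle r'(0)\,\partial_g\theta(0)\rangle .
\]
We have $[\psi,\partial_g\psi]'=W\psi^2$. This Wronskian vanishes at $+\infty$. By
Eqs.~\eqref{uasym} and~\eqref{psiu} it tends to
$-\pi^{-1}\Im(f^*\partial_gf)=-\pi^{-1}|f|^2\partial_g\theta$ at $-\infty$,
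uniformly on $\Omega$. Hence
\[
\partial_g\theta(0)=\pi\int W(x)\rho(x,0)\,dx
=\pi\lim_{t\downarrow0}\int e^{tx}W(x)\rho(x,0)\,dx ,
\]
where the improper integral and its Abel limit converge uniformly on $\Omega$.
Under the average we translate the potential by $-x$. By (i) this turns
$r'(0)W(x)\rho(x,0)$ into $W(0)r'(-x)\rho(0,-x)$. Eq.~\eqref{trace}, applied to
$gW$, now yields
\[
I'(g)=-4\pi\lim_{t\downarrow0}\langle W(0)J(t)\rangle=\pi g\langle W^2\rangle .
\]
Integration over $g$ proves the lemma.
\end{proof}

\subsection{Complex energies -- growth of the Jost function}

To pass from the sum rule to the resonances we need bounds on $f$ below the real
axis. Let $\delta=1/\Lambda$.

\begin{lemma}
\label{lem:growth}
(a) $\ln|f(E)|\le C$ for $\Im E\ge-3\delta$.

(b) If $W$ is a sinusoid of wave number $\kappa=2\pi/L$, then
$\ln|f(E)|\le C(1+\eta)e^{\kappa\eta/2}$ for $\Im E=-\eta\le0$.
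\end{lemma}

\begin{proof}
In the upper half plane $f$ is bounded, by (iii) and the compactness of $\Omega$.
By the maximum principle and (i), it is then enough to treat $E=-i\eta$ with
$\eta\ge0$.

Suppose that $X\ge1+\eta$, that $|W|\le X$ on the strip $|\Im x|\le\eta+\delta$,
and that
\begin{equation}
|u|+|u'|\le e^{C\sqrt X}\quad\text{at a point }x_0\text{ with }
|x_0+X+i\eta|\le\delta .
\label{start}
\end{equation}
We first show that then
\begin{equation}
\ln|f|\le C(1+\eta)\sqrt X .
\label{transport}
\end{equation}
On the segment from $x_0$ to $-X$ we have $|Q|\le CX$. By Gronwall's inequality,
$\sqrt X|u|+|u'|$ grows there by at most $\exp[C(1+\eta)\sqrt X]$. On the real
interval $[-X,0]$ the quantity $\mathcal N=|u'|^2+(1-x)|u|^2$ satisfies
\[
|\mathcal N'|=\bigl|2\Re[(1+W-E)\,u\,u'^*]-|u|^2\bigr|
\le C(1+\eta)(1-x)^{-1/2}\mathcal N ,
\]
which costs another factor of the same form. The Liouville--Green form of $\psi$
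holds with bounded relative error for $x\ge C(1+\eta)$. Gronwall's inequality
between that point and $0$ gives $|\psi(0)|+|\psi'(0)|\le\exp[C(1+\eta)^{3/2}]$.
Evaluating the Wronskian at $0$ proves Eq.~\eqref{transport}.

(a) For $\eta\le3\delta$, the function $W$, its first two derivatives and its
primitive are at most $C$ on the strip. On the ray $x=s-i\eta$, $s\le-X$, the
phase $\xi$ is real. For a suitable $X=C$ we have $|\zeta-\xi|\le1/2$ and
$\int|R|\le1$ on this ray. It is then admissible, Eq.~\eqref{wbound} gives
Eq.~\eqref{start}, and Eq.~\eqref{transport} gives (a).

(b) For large $\eta$ we bend the ray into a curve on which $\zeta$ is real. Put
$y=x+i\eta$, so that $k=(-y)^{1/2}$. On the strip, $|W|$, $|W'|$ and $|W''|$ are at
most $\mu=Ce^{\kappa\eta}$. Take $X=C_0\mu$, with a large constant $C_0$ independent
of $\eta$. For $|\Im y|\le\delta$ and $\Re y\le-X/2$ we expand
\[
Q^{1/2}-k=\sum_{n\ge1}\binom{1/2}{n}(-W)^nk^{1-2n}.
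\]
The mean of $W^n$ over a period is the same on every horizontal line. It
therefore vanishes for $n=1$ and is at most $\Lambda^n$ in modulus for $n\ge2$.
The oscillating part of $W^n$ has a primitive bounded by $2L\mu^n$. Integrating
this part by parts and summing over $n$, we get
\[
|\zeta-\xi|\le C\mu\,|\Re y|^{-1/2},
\]
with $C$ independent of $C_0$.

For real $s\le-X$ and $|y-s|\le\delta$ we have
$|\xi(y)-\xi(s)|\ge\frac12|s|^{1/2}|y-s|$. If $C_0$ is large, Rouch\'e's theorem
gives a unique $y(s)$ in this disk with $\zeta(y(s))=\xi(s)$, and
$|y(s)-s|\le C\mu/|s|$. The curve $y(s)$ is smooth, with
$|y'(s)|=|s|^{1/2}|Q|^{-1/2}\le2$. It is admissible since $\zeta$ is real on it,
and along it
\[
\int|R|\,|dy|\le C\left(\mu^2X^{-3/2}+\mu X^{-1/2}\right)\le C\sqrt X .
\]
We solve Eq.~\eqref{volterra} on this curve. Its distance from the real $y$ axis
is $O(|s|^{-1})$, while the local wave number is $O(|s|^{1/2})$. The solution thus
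has the asymptotics~\eqref{uasym} on the real $y$ axis as well. Incoming and
outgoing waves have equal size there, so these asymptotics identify the solution
as $u$. Eq.~\eqref{wbound} gives Eq.~\eqref{start} at $x_0=y(-X)-i\eta$, and
Eq.~\eqref{transport} gives (b).
\end{proof}

\subsection{Zeros of the Jost function -- proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By (i), $f$ has period $L$. It is therefore an analytic function of
$z=e^{i\kappa E}\ne0$, where $\kappa=2\pi/L=\TB$. By (iii) it extends to $z=0$ with
value $1$, and by Lemma~\ref{lem:growth}(b) it has order at most $1/2$ in $z$. Its
zeros are the numbers $1/\lambda_j$, one for each ladder. Hadamard's factorization
theorem for order less than one gives
\[
f=\prod_j(1-\lambda_jz),\qquad\sum_j|\lambda_j|<\infty ,
\]
with no exponential prefactor. Thus $c_{n\kappa}=-n^{-1}\sum_j\lambda_j^n$, and
Lemma~\ref{lem:sum} becomes
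\[
\sum_{n\ge1}\frac1n\Bigl|\sum_j\lambda_j^n\Bigr|^2
=\frac{\pi}{2\kappa}\langle W^2\rangle=A[W].
\]
Since $\max_j|\lambda_j|<1$, the triple sum over $n,j,k$ converges absolutely. It
equals $-\sum_{j,k}\ln(1-\lambda_j\lambda_k^*)$, which proves Eq.~\eqref{product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By (ii) and Lemma~\ref{lem:growth}(a), $C-\ln|f|$ is positive and harmonic in the
upper half plane. Harnack's inequality and (iii) give
$\ln|f(\varepsilon+i\delta)|\ge-C$ for all real $\varepsilon$.

We use Landau's lemma~\cite[\S3.9]{Titchmarsh}. If $f$ is analytic and
$|f(z)/f(z_0)|<e^m$, $m>1$, for $|z-z_0|\le a$, then for $|z-z_0|\le a/4$
\[
\frac{f'}{f}(z)=\sum_{|z_j-z_0|\le a/2}\frac1{z-z_j}+O(m/a),
\]
where $z_j$ are the zeros and the implied constant is absolute. We take
$z_0=\varepsilon+i\delta$ and $a=4\delta$. This gives a constant $P_*$ with
$1/\delta\le P_*\le C$ such that, for $0\le y\le\delta$,
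\[
-\Im\frac{f'}f(\varepsilon+iy)\ge\sum_{|E_j-z_0|\le2\delta}P_j-P_*,\qquad
P_j=\frac{y+\Gamma_j/2}{(\varepsilon-\varepsilon_j)^2+(y+\Gamma_j/2)^2}>0 .
\]
If $P_j>P_*$, then $|\varepsilon+iy-E_j|<\delta$, so $E_j$ occurs in the sum.
Consequently
\begin{equation}
\Bigl(\Im\frac{f'}f(\varepsilon+iy)\Bigr)^2\ge\sum_j(P_j-P_*)_+^2 ,
\label{pointwise}
\end{equation}
where the sum now runs over all resonances. The $j$th term vanishes unless
$|\varepsilon-\varepsilon_j|<\delta$.

We have $(P_j-P_*)_+^2\ge P_j^2-2P_*P_j$, with $\int P_j\,d\varepsilon=\pi$ and
$\int P_j^2\,d\varepsilon=\pi/(2y+\Gamma_j)$. Hence
\[
\int_0^{1/(4P_*)}\!dy\int d\varepsilon\,(P_j-P_*)_+^2
\ge\frac\pi2\Bigl[\ln\Bigl(1+\frac1{2P_*\Gamma_j}\Bigr)-1\Bigr].
\]
The left side is also nonnegative. It is therefore at least
$\frac\pi2\ln_+(\Gamma_*/\Gamma_j)$, once $c$ is so large that
$\Gamma_*=\Lambda^{-c}\le1/(2eP_*)$.

We integrate Eq.~\eqref{pointwise} over $0\le y\le1/(4P_*)$ and
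$-\delta\le\varepsilon\le NL+\delta$, and divide by $N$. By Eq.~\eqref{fourier} and
Lemma~\ref{lem:sum}, the limit of the left side as $N\to\infty$ is at most
\[
\frac L2\int_0^\infty\sum_\nu\nu^2|c_\nu|^2e^{-2\nu y}\,dy
=\frac L4\sum_\nu\nu|c_\nu|^2=\frac\pi2A[W].
\]
This proves Eq.~\eqref{bound}.
\end{proof}

\section{Conclusion}

The Landau--Zener probability is an exact property of the full Wannier--Stark
spectrum of a sinusoidal lattice, at every depth and force. It fixes a product
over all pairs of ladders, and resonantly enhanced tunneling appears in the
off-diagonal factors of this product. The underlying sum rule holds for
incommensurate lattices as well. It bounds the logarithmic lifetime per site by
the variance of the potential, and so limits what the fast and the frozen limit
of phase noise can achieve. Our proofs need a static, linear Hamiltonian. They do
not cover atom-atom interactions, or the enhancement at intermediate correlation
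times found in~\cite{TMW}.

\end{document}
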